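\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}

\title{An Energy Analysis of Single Timescale Natural Actor Critic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that natural actor-critic has an exact Lyapunov function: the return of the policy minus a multiple of the squared norm of the critic's output weights. The function works for neural critics of any depth and for every ratio between the two step-sizes. With one Monte Carlo sample and one gradient step on the critic per actor step, the method reaches $\epsilon$-stationarity, relative to the critic's current tangent features, in $O(\epsilon^{-2})$ steps. We need no lazy regime, no exploration assumption, and no assumption that the critic can approximate the $Q$-values. For wide two-layer critics with restarts, stationarity holds against all networks of bounded norm after a number of samples polynomial in the dimension. The same function shows that the classical natural actor-critic, with a general policy class and a TD(0) value critic, is globally optimal up to approximation error after $O(\epsilon^{-2})$ steps on a single timescale.
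\end{abstract}

\section{Introduction}

In practice the actor and the critic of an actor-critic method are trained together, with comparable step-sizes, and the critic is a neural network whose features change during training. A theory of such methods has to explain why the two updates do not destabilize each other.

The usual explanation is that the critic tracks the value function of the current policy. Olshevsky and Gharesifard \cite{OG} showed with a small-gain theorem that tracking is possible on a single timescale. For a linear critic they obtained an $\epsilon$-stationary point from $O(\mu^{-2}\epsilon^{-2})$ samples. Tracking has three costs:
\begin{itemize}
\item the critic's condition number $\mu$ must be bounded away from zero over all policies;
\item the ratio of the actor's step-size to the critic's must be $O(\mu)$;
\item the critic's approximation error appears as a floor in the final bound.
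\end{itemize}
They asked whether the theory extends to nonlinear critics and to natural actor-critic, and whether the small-gain argument can be replaced by an explicit Lyapunov function.

The first question is the main one, and tracking is poorly suited to it. A network that learns features has a nonconvex loss, no distinguished minimizer to track, and no condition number. Our approach is to drop tracking. In natural actor-critic, the term by which the critic drives the actor and the term by which the return drives the critic are equal, so they cancel in a suitable energy. The energy then decreases whether or not the critic is accurate.

\subsection{Literature Review}

For linear critics, single timescale bounds of order $\epsilon^{-2}$ for stationarity appear in \cite{CSY,OG} and, with Markovian samples, in \cite{CZ}. For finite MDPs, global optimality at rate $\epsilon^{-2}$ was recently obtained with momentum and a buffer \cite{Kumar} and with off-policy data \cite{HC}.

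Most guarantees for neural critics keep the network close to its linearization at initialization. This is the case for the single timescale result of Tian, Olshevsky and Paschalidis \cite{TOP}, and for \cite{FYW,CHS,NA}.

Less is known outside this \emph{lazy} regime. Agazzi and Lu \cite{AL} show that fixed points of mean-field TD learning are optimal, but not that they are reached. Zhang et al.\ \cite{Zhang} study a mean-field critic with the same actor as our Algorithm 1. They use two timescales, restarts, and a large output scale. Yamamoto et al.\ \cite{Yam} use Langevin dynamics with an inner loop for the critic. For a fixed policy, Settai, Kozuno and Ito \cite{SKI} prove convergence of noisy mean-field TD when the entropic relaxation dominates the sensitivity of the target. Li et al.\ \cite{Li} describe the features acquired by TD in a structured model. We know of no earlier guarantee for a single timescale method whose critic is an arbitrary network.

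Natural actor-critic with a parametrized policy goes back to \cite{Kakade,KT}. Its incremental form is due to Bhatnagar et al.\ \cite{BSGL}, who proved asymptotic convergence on two timescales. With a nondegenerate Fisher matrix, global optimality at rate $\epsilon^{-2}$ is known for methods with inner loops \cite{MA,GMA} or Hessian-vector products \cite{Fat}. The best single-loop rates we know without these devices are $\epsilon^{-2.5}$ for a normalized policy gradient method \cite{Fat} and $\epsilon^{-3}$ for natural actor-critic \cite{WWZZ}.

Several of our tools are borrowed. Energy functions are standard for the heavy ball method \cite{Polyak} and for inertial replicator dynamics \cite{LM}. Brandfonbrener and Bruna \cite{BB} applied Euler's identity for homogeneous networks to TD learning with a fixed policy. The exponential growth of well-placed neurons is used in supervised learning in \cite{CB,WLLM}. The relative entropy potential for natural policy gradient is from \cite{AKLM}, and our summation by parts is in the spirit of \cite{PJ}. What we add is the cancellation between the actor and the critic, and the theorems that follow from it.

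\subsection{Our contribution}

We prove three results, each for proportional step-sizes and one sample per step.

Theorem \ref{thm:main} covers smooth critics of any depth with a homogeneous output. For \emph{every} ratio of step-sizes it gives $\epsilon$-stationarity in $O(\epsilon^{-2})$ steps. It makes no assumption on the MDP beyond bounded rewards, and its bound has no condition number and no floor.

Theorem \ref{thm:wide} covers wide two-layer critics trained by stochastic gradient descent with restarts. It strengthens stationarity from the current tangent space to the whole unit ball of networks, with sample complexity polynomial in the dimension.

Theorem \ref{thm:nac} covers the algorithm of \cite{BSGL}, with a general policy class and a TD(0) value critic. It gives global optimality at rate $\epsilon^{-2}$, up to approximation error, with no inner loop, momentum or variance reduction.

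The limits of these results are as follows. The first two use Monte Carlo targets, that is, TD(1). Some such restriction is needed in general, since nonlinear TD(0) can diverge even for a fixed policy \cite{TVR}. Their policy is a softmax of a sum of past critics, as in \cite{Politex,Zhang}. Theorem \ref{thm:wide} needs a width exponential in the dimension, and we have not optimized its exponent.

\section{Background: Markov Decision Processes and Actor-Critic}

States and actions range over standard Borel spaces, and we write $x=(s,a)$. The reward $r(x)$ lies in $[0,1]$, the discount factor is $\gamma\in(0,1)$, and $H=1/(1-\gamma)$. A policy $\pi$ has value functions $V^\pi$, $Q^\pi$ and advantage $A^\pi=Q^\pi-V^\pi$, with $|A^\pi|\le H$.

Let $x_0,x_1,\dots$ be a trajectory of $\pi$ from a fixed initial distribution. Let $N$ be independent of it, with $P(N=n)=(1-\gamma)\gamma^n$. We write $\nu_\pi$ for the law of $x_N$, and we maximize the normalized return $J(\pi)=\E\,r(x_N)\in[0,1]$. Define
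\[
\|f\|_\pi^2=\E_{\nu_\pi}f^2,\qquad D_\pi f=\E_{\nu_\pi}[A^\pi f].
\]
The number $D_\pi f$ is the derivative of $J$ when the logits of $\pi$ move in the direction $f$. It vanishes when $f$ depends on the state alone. The performance difference lemma \cite{KL} states that
\begin{equation}\label{eq:pdl}
J(\pi^*)-J(\pi)=\E_{\nu_{\pi^*}}A^\pi\qquad\text{for all policies }\pi^*,\pi .
\end{equation}

A \emph{sample from $\pi$} is a pair $(x,\hat A)$ with
\[
x\sim\nu_\pi,\qquad \E[\hat A\mid x]=A^\pi(x),\qquad |\hat A|\le 2H .
\]
One episode produces such a sample, as in \cite{AKLM}. Run to time $N$, record $x=(s,a)$, and toss a fair coin. On heads play $a$, and on tails play a fresh action from $\pi(\cdot|s)$. Continue for another geometric time, and let $\hat A$ be $2H$ times the last reward, with a minus sign for tails. The expected cost is $O(H)$ transitions, the same order as for one draw from $\nu_\pi$.

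Our first algorithm fits a network $h_w(x)$ to the advantage and moves the logits along it.

\medskip\noindent\textbf{Algorithm 1 (single sample natural actor critic).} Start from any $\pi_0,w_0$. For $k=0,\dots,T-1$, draw a fresh sample $(x_k,\hat A_k)$ from $\pi_k$, write $h_k=h_{w_k}$, and set
\begin{align}
w_{k+1}&=w_k+\alpha\,\big(\hat A_k-h_k(x_k)\big)\,\nabla_w h_{w_k}(x_k),\label{eq:critic}\\
\pi_{k+1}(a|s)&\propto\pi_k(a|s)\exp\big(\beta\,h_k(s,a)\big).\label{eq:actor}
\end{align}

The second algorithm is the discounted form of the natural actor-critic of \cite{BSGL}. It uses a policy $\pi_\theta$ with score $\psi_\theta=\nabla_\theta\log\pi_\theta$, and a linear value critic $\Phi(s)^Ty$.

\medskip\noindent\textbf{Algorithm 2 (parametrized actor).} Start from any $\theta_0$ and from $\omega_0=0$, $y_0=0$. At step $k$ draw a fresh $x_k=(s_k,a_k)\sim\nu_{\pi_{\theta_k}}$ and a next state $s_k'$. Let $\hat A_k=r(x_k)+\gamma\Phi(s_k')^Ty_k-\Phi(s_k)^Ty_k$, and set
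\begin{align*}
y_{k+1}&=y_k+\alpha'\hat A_k\Phi(s_k),\\
\omega_{k+1}&=\omega_k+\alpha\big(\hat A_k-\psi_{\theta_k}(x_k)^T\omega_k\big)\psi_{\theta_k}(x_k),\\
\theta_{k+1}&=\theta_k+\beta\,\omega_k .
\end{align*}

\section{Assumptions}

Algorithm 1 needs two assumptions. Both concern the architecture alone.

\begin{assumption}[Homogeneous output]\label{as:hom}
The weights split as $w=(v,u)$, where $u$ may be empty. For some $p\ge1$ we have $h_{(\lambda v,u)}=\lambda^p h_{(v,u)}$ for all $\lambda>0$.
\end{assumption}

\begin{assumption}[Smoothness]\label{as:smooth}
For each $R$ there is $M(R)\ge1$ with the following property. On $\{\|v\|\le R\}$, and for every $x$, both $|h_w(x)|$ and $\|\nabla_wh_w(x)\|$ are at most $M(R)$, and $\nabla_wh_w(x)$ is $M(R)$-Lipschitz in $w$.
\end{assumption}

Algorithm 2 is analyzed under conditions of the kind used in \cite{OG,MA,GMA}. We abbreviate $\pi_\theta$ to $\theta$ in subscripts and arguments. With $x\sim\nu_\theta$ and $s'$ the next state, put
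\[
F_\theta=\E[\psi_\theta\psi_\theta^T],\qquad U_\theta=\E\big[\Phi(s)(\Phi(s)-\gamma\Phi(s'))^T\big].
\]

\begin{assumption}[Parametrized actor]\label{as:nac}
There are constants $G,\mu>0$ and $\delta\in[0,1]$, and a comparison policy $\pi^*$, such that the following hold for all $\theta$.
\begin{enumerate}
\item[(a)] The function $\log\pi_\theta$ is twice continuously differentiable in $\theta$, with gradient and Hessian bounded by $G$. Also $\|\Phi(s)\|\le1$.
\item[(b)] The symmetric parts of $F_\theta$ and $U_\theta$ are at least $\mu I$.
\item[(c)] Let $\omega_\theta=F_\theta^{-1}\nabla J(\theta)$ and $y_\theta=U_\theta^{-1}\E_{\nu_\theta}[r\Phi]$. Each of
\[
\|V^\theta-\Phi^Ty_\theta\|_\theta,\qquad\|A^\theta-\psi_\theta^T\omega_\theta\|_\theta,\qquad\big|\E_{\nu_{\pi^*}}[A^\theta-\psi_\theta^T\omega_\theta]\big|
\]
is at most $\delta$.
\item[(d)] The relative entropy $K(\theta)=\E_{\nu_{\pi^*}}\log(\pi^*/\pi_\theta)$ is finite.
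\end{enumerate}
\end{assumption}

\subsection{The Homogeneity Assumption}

Assumption \ref{as:hom} holds with $p=1$ for every network whose last layer $v$ is linear. Assumption \ref{as:smooth} then asks that the last hidden layer and its first two derivatives in $u$ be bounded. With bounded inputs, this is true for two-layer $\tanh$ networks. It is also true for a smooth network of any depth whose hidden weights are confined to a compact set by a smooth reparametrization with bounded derivatives.

We may also take $v=w$. Both assumptions then hold, with unconstrained weights, for bias-free networks of any depth with the squared ReLU activation and bounded inputs.

In none of these cases do we require the network to be wide, to stay near its initialization, or to be able to represent any value function.

\section{Our Main Results}

We measure stationarity by
\[
g_k=\E_{\nu_{\pi_k}}\big[A^{\pi_k}\,\nabla_wh_{w_k}\big].
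\]
This is the true policy gradient, at $w=w_k$, of the family of policies proportional to $\pi_k\exp(h_w-h_k)$. It involves the exact advantage and all layers of the network at their current values.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:hom} and \ref{as:smooth} hold. Fix any ratio $c>0$ and any $\varrho\in(0,1)$. There is a constant $C$, depending only on $c,\varrho,H,p,\|v_0\|$ and $M(\cdot)$, with the following property. If $\beta=c\alpha$ and $\alpha^2T\le1/C$, then with probability at least $1-\varrho$ Algorithm 1 satisfies
\[
\frac1T\sum_{k<T}\Big(\|g_k\|^2+\|h_k\|_{\pi_k}^2\Big)\le\frac{C}{\alpha T}.
\]
\end{theorem}

Taking $\alpha=(CT)^{-1/2}$ gives sample complexity $O(\epsilon^{-2})$. The actor may be a thousand times faster than the critic.

The theorem does not say that the critic is accurate. It says that the critic's output becomes small, and that this happens only when no direction in its tangent space improves the policy to first order. The next result converts statements of this kind into bounds on the return.

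\begin{proposition}\label{prop:gap}
Let $\mathcal H$ be a set of bounded functions, let $\Gamma=\sup_{f\in\mathcal H}|D_\pi f|$, and let $B>0$. Consider the functions $Bf+b$, where $f\in\mathcal H$ and $b$ depends on the state alone. Let $\delta_Q$ and $\delta_\nu$ be the $\|\cdot\|_\pi$-distances to this set from $Q^\pi$ and from the density $d\nu_{\pi^*}/d\nu_\pi$, which we assume exists and is square integrable. Then
\[
J(\pi^*)-J(\pi)\le\delta_Q\,\delta_\nu+\delta_\nu\sqrt{B\Gamma}+B\Gamma .
\]
\end{proposition}

For Theorem \ref{thm:main}, take $\mathcal H=\{\xi^T\nabla_wh_{w_k}:\|\xi\|\le1\}$, so that $\Gamma=\|g_k\|$. The errors are then measured with the \emph{learned} features, and the remaining floor is their product. Also $\delta_\nu$ is at most the usual concentrability coefficient $\|d\nu_{\pi^*}/d\nu_\pi\|_\pi$.

For two-layer networks we can replace the tangent space by a class that does not depend on the weights. Let $\phi(z,x)$ be positively $2$-homogeneous in $z\in\mathbb R^d$, with a $2$-Lipschitz gradient in $z$. An example is $\max(z^T\iota(x),0)^2$ for any embedding with $\|\iota(x)\|\le1$. Define
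\[
h_w=\sum_{i=1}^m\varsigma_i\,\phi(z_i,\cdot),\qquad\Gamma(\pi)=\sup_{\|z\|=1}|D_\pi\phi(z,\cdot)|,
\]
where $w=(z_1,\dots,z_m)$ and the signs $\varsigma_i$ are not trained. Thus $\Gamma(\pi)$ is the supremum of $|D_\pi f|$ over all networks $f$ of any width with $\|w\|\le1$. This set is the analogue of the Barron ball \cite{Barron}.

We make two changes to Algorithm 1. After each step, $w$ is projected onto the unit ball. At the steps $0,W,2W,\dots$ the network is drawn afresh, with independent uniform signs and with the $z_i$ independent and uniform on the sphere of radius $(mT)^{-1/2}$.

\begin{theorem}\label{thm:wide}
Fix any $c>0$. There is a constant $C$, depending only on $c$ and $H$, with the following property. Let
\[
m=T^d,\qquad\alpha=T^{-1/2},\qquad\beta=c\alpha,\qquad W=\big\lceil T^{5/8}\sqrt{\log(mT)}\big\rceil ,
\]
and suppose $T\ge\max(C,W)$. Then, with $\ell=\lfloor T/W\rfloor$, in every MDP
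\[
\frac1\ell\sum_{j<\ell}\E\,\Gamma(\pi_{jW})\le C\sqrt{d\log T}\;T^{-1/8}.
\]
\end{theorem}

Suppose the two errors in Proposition \ref{prop:gap} are at most $\delta_Q$ and $\delta_\nu$ along the run. Then the expected optimality gap falls below $\delta_Q\delta_\nu+\epsilon$ after a number of samples polynomial in $d$, $B$, $\delta_\nu$ and $1/\epsilon$. A lazy analysis competes with a ball in a kernel space instead. For ReLU units, random features cannot approximate even one arbitrary unit with polynomial resources \cite{YS}.

Our last result allows bootstrapping and a parametrized actor.

\begin{theorem}\label{thm:nac}
Suppose Assumption \ref{as:nac} holds. There is $c_0$, depending only on $H,G,\mu$, with the following property. Fix any $c>0$ and $c'\ge c_0$, and run Algorithm 2 with $\alpha=T^{-1/2}$, $\beta=c\alpha$ and $\alpha'=c'\beta$. Then for $T\ge C$,
\[
\frac1T\sum_{k<T}\E\big[J(\pi^*)-J(\theta_k)\big]\le C\Big(\delta+\frac1{\sqrt T}\Big),
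\]
where $C$ depends only on $H,G,\mu,c,c'$ and $K(\theta_0)$. If Monte Carlo samples replace the TD errors, the same bound holds for every $c$ without any condition involving $\Phi$.
\end{theorem}

\subsection{Key ideas in the proof of Theorem \ref{thm:main}}

Consider the expected dynamics in continuous time. The actor moves its logits along $h$, so
\[
\frac{d}{dt}J=\beta\,D_\pi h .
\]
Euler's identity $v^T\nabla_vh=p\,h$ gives
\[
\frac d{dt}\,\frac{\|v\|^2}{2p}=\alpha\,\E_{\nu_\pi}[(A^\pi-h)h]=\alpha\big(D_\pi h-\|h\|_\pi^2\big).
\]
The term $D_\pi h$ has no definite sign, and a tracking analysis works hard to control it. Here it appears in both equations, so it cancels:
\[
\frac d{dt}\Big(J-\frac{c}{2p}\|v\|^2\Big)=\beta\,\|h\|_\pi^2 .
\]
In mechanical terms, $-J$ is a potential energy, the output weights are a velocity, and the quadratic part of the critic's loss is friction. The hidden layers and the ratio $c$ affect the motion but not this balance.

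It follows that $\|h\|_\pi^2$ is integrable. To show that $g$ is small too, we follow $D_\pi h$ itself. Training the critic increases it at rate about $\alpha\|g\|^2$. Moving the actor changes it by a second derivative of $J$, which is $O(\beta\|h\|_\pi^2)$ and hence integrable. Since $D_\pi h$ is bounded, $\|g\|^2$ is integrable.

\section{Proof of our main results}

\subsection{Notation}

We write $\E_k$ for expectation given everything before the $k$th sample. We abbreviate $D_{\pi_k}$ to $D_k$ and $\|h_k\|_{\pi_k}$ to $\|h_k\|$, and we put $e_k=\hat A_k-h_k(x_k)$. The letter $C$ denotes constants with the dependence stated in the relevant theorem.

\subsection{First part of the proof: properties of the return}

The following lemma bounds the effect of an actor step in the on-policy norm. Having this norm on the right-hand side is what removes the need for exploration.

\begin{lemma}[Effect of an actor step]\label{lem:tilt}
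Let $f,h$ be bounded and let $\pi_t\propto\pi e^{th}$. If $0\le\beta H\|h\|_\infty\le1/2$, then
\begin{align}
|D_{\pi_\beta}h-D_\pi h|&\le4H\beta\|h\|_\pi^2,\label{eq:t1}\\
|D_{\pi_\beta}f-D_\pi f|&\le3H\beta\|f\|_\infty\|h\|_\pi,\label{eq:t2}\\
J(\pi_\beta)&\ge J(\pi)+\beta D_\pi h-2H\beta^2\|h\|_\pi^2.\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Work with the trajectory of $\pi_t$. Put $\bar f(s,a)=f(s,a)-\E_{a'\sim\pi_t(\cdot|s)}f(s,a')$ and $S_f=\sum_{n\le N}\bar f(x_n)$. Given $N$, the summands are martingale differences, so
\[
\E S_f^2=\sum_n\gamma^n\,\E\bar f(x_n)^2\le H\|f\|_{\pi_t}^2 .
\]
Conditioning each summand on $x_n$ and $\{N\ge n\}$ gives
\[
\E[r(x_N)S_f]=\E_{\nu_{\pi_t}}[\bar fQ^{\pi_t}]=D_{\pi_t}f .
\]

The derivative in $t$ of the log-likelihood of $x_0,\dots,x_N$ is $S_h$. We may differentiate under the expectation because $N$ has an exponential moment. In particular, $\frac d{dt}J(\pi_t)=D_{\pi_t}h$. Since $\partial_t\bar f=-\mathrm{Cov}_{\pi_t(\cdot|s)}(f,h)$, the Cauchy--Schwarz inequality gives
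\begin{equation}\label{eq:second}
\Big|\frac d{dt}D_{\pi_t}f\Big|\le\E|S_fS_h|+\E\sum_{n\le N}|\partial_t\bar f(x_n)|\le2H\|f\|_{\pi_t}\|h\|_{\pi_t}.
\end{equation}
In the same way,
\[
\Big|\frac d{dt}\|h\|_{\pi_t}^2\Big|=\big|\E[h(x_N)^2S_h]\big|\le\sqrt H\,\|h\|_\infty\|h\|_{\pi_t}^2 .
\]
Hence $\|h\|_{\pi_t}^2\le2\|h\|_\pi^2$ for $t\le\beta$. Integrating \eqref{eq:second} once gives \eqref{eq:t1} and \eqref{eq:t2}. Integrating it twice with $f=h$ gives \eqref{eq:t3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We have $D_\pi(Bf+b)\le B\Gamma$. So any function $q$ at distance $\delta$ from the set satisfies $D_\pi q\le B\Gamma+\delta\|A^\pi\|_\pi$.

For $q=Q^\pi$, the left-hand side is $\|A^\pi\|_\pi^2$. This gives $\|A^\pi\|_\pi\le\delta_Q+\sqrt{B\Gamma}$. For $q=d\nu_{\pi^*}/d\nu_\pi$, the left-hand side is $J(\pi^*)-J(\pi)$ by \eqref{eq:pdl}. Combining the two bounds proves the claim.
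\end{proof}

\subsection{Second part of the proof: energy analysis}

\subsubsection{Analysis of the actor update}

Define the energy
\[
\En_k=1-J(\pi_k)+\frac{c}{2p}\|v_k\|^2\ge0 .
\]

\begin{lemma}[Energy inequality]\label{lem:energy}
Suppose Assumption \ref{as:hom} holds and $\beta=c\alpha$. Suppose that at step $k$ we have $\|h_k\|_\infty\le M$ with $M\ge1$, that $\beta\le1/(4HM)$, and that $\|e_k\nabla_vh_{w_k}(x_k)\|\le\sigma$ for every possible sample. Then
\[
\E_k\En_{k+1}\le\En_k-\frac\beta2\|h_k\|^2+\frac{\alpha\beta}2\sigma^2 .
\]
\end{lemma}

\begin{proof}
By Euler's identity,
\[
\|v_{k+1}\|^2\le\|v_k\|^2+2p\alpha\,e_kh_k(x_k)+\alpha^2\sigma^2 .
\]
Moreover $\E_k[e_kh_k(x_k)]=D_kh_k-\|h_k\|^2$. By \eqref{eq:t3},
\[
J(\pi_{k+1})\ge J(\pi_k)+\beta D_kh_k-\frac\beta2\|h_k\|^2 .
\]
Multiply the first inequality by $c/(2p)$, take $\E_k$, and subtract the second. The terms $\beta D_kh_k$ cancel.
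\end{proof}

\subsubsection{Analysis of the critic update}

\begin{lemma}[Growth of the correlation]\label{lem:cross}
Suppose Assumption \ref{as:smooth} holds and $\|v_k\|\le R$. Put $M=M(R+1)$ and $\sigma=(2H+M)M$. Suppose $\alpha\sigma\le1$ and $\beta\le1/(4HM)$. Then $\Lambda_k=D_kh_k$ satisfies
\[
\E_k\Lambda_{k+1}\ge\Lambda_k+\frac\alpha2\|g_k\|^2-\Big(4H\beta+\frac{\alpha M^2}2\Big)\|h_k\|^2-\frac{HM\sigma^2}2\alpha^2-3HM^2\sigma\alpha\beta .
\]
\end{lemma}

\begin{proof}
We have $\|w_{k+1}-w_k\|\le\alpha\sigma\le1$. So the bounds of Assumption \ref{as:smooth} hold on the segment from $w_k$ to $w_{k+1}$. Write
\[
\Lambda_{k+1}-\Lambda_k=(D_{k+1}-D_k)h_k+D_k(h_{k+1}-h_k)+(D_{k+1}-D_k)(h_{k+1}-h_k).
\]
The first term is at least $-4H\beta\|h_k\|^2$ by \eqref{eq:t1}. The third is at least $-3HM^2\sigma\alpha\beta$ by \eqref{eq:t2}, since $\|h_{k+1}-h_k\|_\infty\le M\alpha\sigma$.

For the second term, note that $w\mapsto D_kh_w$ has gradient $g_k$ at $w_k$, and that its gradient is $HM$-Lipschitz on the segment. Also
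\[
\E_k[w_{k+1}-w_k]=\alpha(g_k-b_k),\qquad b_k=\E_{\nu_{\pi_k}}[h_k\nabla_wh_{w_k}],\qquad\|b_k\|\le M\|h_k\| .
\]
So the second term has conditional expectation at least $\alpha g_k^T(g_k-b_k)-HM\sigma^2\alpha^2/2$. Finally, $g_k^T(g_k-b_k)\ge\frac12\|g_k\|^2-\frac12\|b_k\|^2$.
\end{proof}

\subsubsection{Combining the two estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
E=2+\frac c{2p}\|v_0\|^2,\qquad R^2=\frac{4pE}{c\varrho},
\]
and take $M,\sigma$ as in Lemma \ref{lem:cross}. For $C$ large, the hypothesis $\alpha^2T\le1/C$ implies
\[
\alpha\sigma\le1,\qquad\beta\le1/(4HM),\qquad\alpha\beta T\sigma^2\le2 .
\]
Let $\tau$ be the first $k$ with $\|v_k\|>R$. Both lemmas apply at every step $k<\tau$. Summing Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:sum}
\E\,\En_{\tau\wedge T}+\frac\beta2\,\E\sum_{k<\tau\wedge T}\|h_k\|^2\le E .
\end{equation}
On the event $\{\tau\le T\}$ we have $\En_\tau\ge cR^2/(2p)$. Hence $P(\tau\le T)\le\varrho/2$.

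For $k\le\tau$ we have $\|v_k\|\le R+1$, and so $|\Lambda_k|\le HM$. Sum Lemma \ref{lem:cross} over $k<\tau\wedge T$, and use \eqref{eq:sum} and $\alpha^2T\le1$. This gives
\[
\alpha\,\E\sum_{k<\tau\wedge T}\big(\|g_k\|^2+\|h_k\|^2\big)\le C_1,
\]
where $C_1$ has the dependence stated in the theorem. By Markov's inequality, the sum exceeds $2C_1/(\varrho\alpha)$ with probability at most $\varrho/2$. A union bound completes the proof.
\end{proof}

\begin{remark}[Storing fewer networks]
Replace $\beta$ in \eqref{eq:actor} by an independent random step. Let it equal $1/(4HM)$ with probability $4HM\beta$, and zero otherwise. In the proofs above, every bound on the effect of an actor step ends up linear in the step, so they are unchanged after averaging. The final policy then involves only $O(\sqrt T)$ networks in expectation.
\end{remark}

\begin{remark}[Features from any source]
Lemma \ref{lem:energy} uses nothing about the hidden layers. Let $h_k=v_k^T\chi_k$, where $\chi_k$ is any feature map determined by the past with $\|\chi_k(x)\|\le1$, and let only $v$ follow \eqref{eq:critic}. For instance, $\chi_k$ could be the clipped output of a ReLU network trained by TD(0). Then \eqref{eq:sum} still holds.

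Up to time $\tau$, the sum $\alpha\sum_kD_k\chi_k$ equals the change in $v$, plus $\alpha\sum_k\E_{\nu_{\pi_k}}[h_k\chi_k]$, plus a martingale with bounded second moment. So for $\alpha=(CT)^{-1/2}$, with probability at least $1-\varrho$,
\[
\Big\|\frac1T\sum_{k<T}D_k\chi_k\Big\|=O(T^{-1/4}).
\]
The actor therefore exhausts any persistent correlation between the features and the true advantage, even if the features never converge.
\end{remark}

\subsubsection{Wide networks}

The idea is to follow one unit. If it starts out correlated with the advantage, then it grows exponentially until the policy moves. The energy inequality limits how far the policy can move.

\begin{proof}[Proof of Theorem \ref{thm:wide}]
The hypotheses on $\phi$ give $\|\nabla\phi(z,x)\|\le2\|z\|$ and $|\phi(z,x)|\le\|z\|^2$. On the unit ball we therefore have $|h_w|\le1$, $\|\nabla_wh_w\|\le2$ and $|e_k|\le3H$. Take $T$ large enough that $\beta\le1/(4H)$ and $12H\alpha\le1/2$. Put
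\[
L=\log(mT),\qquad t=\alpha W\in[\sqrt L\,T^{1/8},\,2\sqrt L\,T^{1/8}].
\]

\emph{The energy.} Apply Lemma \ref{lem:energy} with $v=w$ and $p=2$. Let $\varpi_k\ge0$ be the decrease of $\|w\|^2$ caused by the projection at step $k$. The projection lowers the energy by $c\varpi_k/4$, and each restart raises it by at most $c/(4T)$. Since $\alpha^2T=1$,
\begin{equation}\label{eq:wsum}
\sum_{k<\ell W}\E\big[\alpha\|h_k\|^2+\varpi_k\big]\le C .
\end{equation}

\emph{Choice of a unit.} Fix an epoch, with set of steps $I$ and first step $k_0$. Just after the restart, select the unit $i$ that maximizes $\varsigma_iD_{k_0}\phi(z_i/\|z_i\|,\cdot)$. Write $z_k$ for its weight at step $k$, and put
\[
\hat z_k=\frac{z_k}{\|z_k\|},\qquad f_k(z)=\varsigma_iD_k\phi(z,\cdot),\qquad R_k=f_k(\hat z_k).
\]

The unit sphere is covered by at most $(3/\rho)^d$ caps of radius $\rho\le1$, so each such cap has measure at least $(\rho/3)^d$. Take $\rho=T^{-1/8}$. Except with probability $\exp(-m(\rho/3)^d/2)\le CT^{-1/8}$, some unit has the right sign and a direction within $\rho$ of a maximizer in $\Gamma(\pi_{k_0})$. The map $z\mapsto D_{k_0}\phi(z,\cdot)$ is $2H$-Lipschitz on the unit ball. Therefore
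\begin{equation}\label{eq:start}
\E R_{k_0}\ge\E\,\Gamma(\pi_{k_0})-CT^{-1/8}.
\end{equation}

\emph{The unit keeps its correlation.} Before the projection, the unit's new weight is $\|z_k\|\zeta$, where
\[
\zeta=\hat z_k+\alpha e_k\varsigma_i\nabla\phi(\hat z_k,x_k),\qquad\E_k[\zeta-\hat z_k]=\alpha\big(\nabla f_k(\hat z_k)-b\big),\qquad\|b\|\le2\|h_k\| .
\]
The function $\tilde f(z)=f_k(z)/\|z\|^2$ depends only on the direction of $z$. Its gradient is $CH$-Lipschitz within distance $1/2$ of $\hat z_k$. At $\hat z_k$ this gradient is the tangential part of $\nabla f_k$, so $\nabla\tilde f^T\nabla f_k\ge0$ there. It follows that
\[
\E_k\tilde f(\zeta)\ge R_k-4H\alpha\|h_k\|-C\alpha^2 .
\]
The projection does not change directions. By \eqref{eq:t2}, the actor step costs at most $3H\beta\|h_k\|$. So for every $k\in I$,
\begin{equation}\label{eq:keep}
\E R_k\ge\E R_{k_0}-C\alpha\sum_{l\in I}\E\|h_l\|-C\alpha t .
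\end{equation}

\emph{The unit grows.} By Euler's identity, $\|\zeta\|^2\ge1+4\alpha e_k\varsigma_i\phi(\hat z_k,x_k)$. Using $\log(1+q)\ge q-q^2$ for $|q|\le1/2$, we obtain
\[
\E_k\log\|\zeta\|^2\ge4\alpha\big(R_k-\|h_k\|\big)-C\alpha^2 .
\]
The projection lowers $\log\|z\|^2$ by at most $\varpi_k$. Over the epoch, $\log\|z\|^2$ starts at $-L$ and ends at or below zero. Sum over $k\in I$, insert \eqref{eq:keep}, and divide by $4t\ge4$. This gives
\[
\E R_{k_0}\le\frac{L+\sum_{k\in I}\E\varpi_k}{4t}+C\alpha\sum_{k\in I}\E\|h_k\|+C\alpha t .
\]

Now average over the epochs. Since $\ell W\ge T/2$, \eqref{eq:wsum} and Jensen's inequality show that the average of $\E\|h_k\|$ over all steps is at most $CT^{-1/4}$. Together with \eqref{eq:start}, this gives
\[
\frac1\ell\sum_{j<\ell}\E\,\Gamma(\pi_{jW})\le C\Big(\frac Lt+t\,T^{-1/4}+T^{-1/8}\Big)\le C\sqrt L\,T^{-1/8}.
\]
Since $L=(d+1)\log T$, the proof is complete.
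\end{proof}

\subsubsection{A parametrized actor with a TD(0) critic}

Stationarity alone would give an optimality gap of order $T^{-1/4}$. To reach $T^{-1/2}$ we show that the critic's errors telescope to first order.

\begin{proof}[Proof of Theorem \ref{thm:nac}]
Put $\Delta_k=y_k-y_{\theta_k}$ and $\epsilon_T=T^{-1/2}+\delta^2$. A subscript $k$ on a function of $\theta$ means evaluation at $\theta_k$.

\emph{Regularity.} The score $S=\sum_{n\le N}\psi_\theta(x_n)$ of a trajectory satisfies $\E\|S\|^2\le HG^2$. Differentiating with it, as in Lemma \ref{lem:tilt}, shows that the following are bounded and Lipschitz in $\theta$:
\[
\nabla J,\qquad F_\theta,\qquad U_\theta,\qquad Z_\theta=\E\big[\psi_\theta(\gamma\Phi(s')-\Phi(s))^T\big],\qquad\bar\psi_\theta=\E_{\nu_{\pi^*}}\psi_\theta .
\]
By Assumption \ref{as:nac}(b), so are $F_\theta^{-1}$, $U_\theta^{-1}$ and $y_\theta$.

Let $\bar A_\theta(x)$ be the expected TD error at $x$ when $y=y_\theta$. The law of the next state, multiplied by $\gamma$, is dominated by the state marginal of $\nu_\theta$. Hence $\|\bar A_\theta-A^\theta\|_\theta\le2\delta$. The expected updates are therefore
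\begin{equation}\label{eq:means}
\begin{aligned}
\E_k[\omega_{k+1}-\omega_k]&=\alpha\big(\nabla J_k+\varepsilon_k+Z_k\Delta_k-F_k\omega_k\big),\qquad\|\varepsilon_k\|\le2G\delta,\\
\E_k[y_{k+1}-y_k]&=-\alpha'U_k\Delta_k .
\end{aligned}
\end{equation}

We need a sharper bound on the motion of $y_\theta$. Differentiating $\E_{\nu_\theta}[\Phi\bar A_\theta]=0$ gives
\[
U_\theta\,\partial_\theta y_\theta=\E\big[\Phi(s_N)\bar A_\theta(x_N)S^T\big].
\]
By Assumption \ref{as:nac}(c), $\|\bar A_\theta\|_\theta\le G\|\nabla J(\theta)\|/\mu+3\delta$. Therefore
\begin{equation}\label{eq:ymove}
\|\partial_\theta y_\theta\|\le C\big(\|\nabla J(\theta)\|+\delta\big).
\end{equation}

\emph{The energy.} Let $\En_k=1-J(\theta_k)+\frac c2\|\omega_k\|^2$. We have
\[
J(\theta_{k+1})\ge J(\theta_k)+\beta\nabla J_k^T\omega_k-C\beta^2\|\omega_k\|^2 .
\]
By \eqref{eq:means}, the same term $\beta\nabla J_k^T\omega_k$ appears in the expected increment of $\frac c2\|\omega_k\|^2$, and the two cancel. Put $\mathrm{rem}_k=C\alpha^2(1+\|\omega_k\|^2+\|\Delta_k\|^2)$. Young's inequality, and the Lipschitz bound on $y_\theta$, give
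\begin{align*}
\E_k\En_{k+1}&\le\En_k-\tfrac12\beta\mu\|\omega_k\|^2+C_1\beta\big(\|\Delta_k\|^2+\delta^2\big)+\mathrm{rem}_k,\\
\E_k\|\Delta_{k+1}\|^2&\le(1-2\alpha'\mu)\|\Delta_k\|^2+2C_2\beta\|\Delta_k\|\|\omega_k\|+\mathrm{rem}_k,
\end{align*}
where $C_1$ and $C_2$ depend only on $H,G,\mu$.

Set $\kappa=(C_1+1)/\mu$ and $c_0=2\kappa C_2/\sqrt\mu$. For $c'\ge c_0$, the function $\mathcal L_k=\En_k+(\kappa/c')\|\Delta_k\|^2$ satisfies
\[
\E_k\mathcal L_{k+1}\le\mathcal L_k-\beta\Big(\frac\mu4\|\omega_k\|^2+\|\Delta_k\|^2\Big)+C_1\beta\delta^2+\mathrm{rem}_k ,
\]
after enlarging the constant in $\mathrm{rem}_k$. For large $T$, the quadratic part of $\mathrm{rem}_k$ is absorbed by the negative term. Summing over $k$ then gives
\begin{equation}\label{eq:ms}
\frac1T\sum_{k<T}\E\big(\|\omega_k\|^2+\|\Delta_k\|^2\big)\le C\epsilon_T,\qquad\E\big(\|\omega_T\|^2+\|\Delta_T\|^2\big)\le C\sqrt T\,\epsilon_T .
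\end{equation}

\emph{Summation by parts.} Let $\xi(\theta)$ be bounded and Lipschitz, and let $q$ stand for either $\omega$ or $\Delta$. Then
\[
\sum_{k<T}\xi_k^T(q_{k+1}-q_k)=\xi_T^Tq_T-\xi_0^Tq_0-\sum_{k<T}(\xi_{k+1}-\xi_k)^Tq_{k+1}.
\]
We have $\|\xi_{k+1}-\xi_k\|\le C\beta\|\omega_k\|$ and $\|q_T\|\le1+\|q_T\|^2$. So \eqref{eq:ms} gives
\begin{equation}\label{eq:parts}
\frac1{\alpha T}\Big|\E\sum_{k<T}\xi_k^T(q_{k+1}-q_k)\Big|\le C\epsilon_T .
\end{equation}
First take $\xi=\nabla J$ and $q=\omega$. By \eqref{eq:means}, \eqref{eq:ms} and Young's inequality,
\begin{equation}\label{eq:grad}
\frac1T\sum_{k<T}\E\|\nabla J_k\|^2\le C\epsilon_T .
\end{equation}

\emph{The optimality gap.} By \eqref{eq:pdl} and Assumption \ref{as:nac}(c),
\[
J(\pi^*)-J(\theta_k)\le\bar\psi_k^T\omega_{\theta_k}+\delta .
\]
Put $\xi=F_\theta^{-1}\bar\psi_\theta$ and $\zeta=U_\theta^{-T}Z_\theta^T\xi$. Both are bounded and Lipschitz. From \eqref{eq:means} we obtain the identity
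\[
\bar\psi_k^T\omega_{\theta_k}=\bar\psi_k^T\omega_k-\xi_k^T\varepsilon_k+\frac{\xi_k^T\,\E_k[\omega_{k+1}-\omega_k]}{\alpha}+\frac{\zeta_k^T\,\E_k[y_{k+1}-y_k]}{\alpha'} .
\]
We bound the expected average over $k<T$ of each term on the right.

For the first term, Assumption \ref{as:nac}(a) gives
\[
K(\theta_{k+1})\le K(\theta_k)-\beta\bar\psi_k^T\omega_k+\tfrac12G\beta^2\|\omega_k\|^2 .
\]
Since $K\ge0$, its average is at most $K(\theta_0)/(\beta T)+C\beta\epsilon_T$. The second term is at most $C\delta$. The third has average at most $C\epsilon_T$ by \eqref{eq:parts}.

For the fourth term, write
\[
y_{k+1}-y_k=(\Delta_{k+1}-\Delta_k)+(y_{\theta_{k+1}}-y_{\theta_k}).
\]
The first part contributes at most $C\epsilon_T$ by \eqref{eq:parts}. For the second, \eqref{eq:ymove} gives
\[
\|y_{\theta_{k+1}}-y_{\theta_k}\|\le C\beta\|\omega_k\|\big(\|\nabla J_k\|+\delta+\beta\|\omega_k\|\big).
\]
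By \eqref{eq:ms} and \eqref{eq:grad}, this part also contributes at most $C\epsilon_T$.

The total is at most $C(\delta+\epsilon_T)\le C(\delta+T^{-1/2})$, as claimed. With Monte Carlo samples, \eqref{eq:means} holds with $\varepsilon_k=0$ and without the terms in $\Delta_k$. The same proof then applies with every reference to $y$ and $\Delta$ deleted.
\end{proof}

\section{Conclusion}

In natural actor-critic, the interaction between the actor and a Monte Carlo critic conserves an energy up to friction. This replaces tracking. It gives single timescale guarantees for critics that learn their features, at any ratio of step-sizes. For a parametrized actor it also gives global optimality at rate $\epsilon^{-2}$, up to approximation error, with a linear TD(0) critic in the loop.

Three questions remain open. First, the width in Theorem \ref{thm:wide} is used only to place one unit near a good direction. The proof shows that gradient steps do not spoil such a unit, but it takes no credit for improving one. On structured problems, doing so might bring the width down to a polynomial.

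Second, we have used independent episodes. The on-policy form of the estimates suggests a version with eligibility traces on one trajectory.

Third, bootstrapping enters Theorem \ref{thm:nac} through a linear value critic, which must be faster than the actor by a constant factor. It would be valuable to find a bootstrapped update for which the cancellation is exact.

\end{document}
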